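\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Local Conservative Extensions of Time and Space Dispersive Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider linear dissipative systems whose friction is retarded in time and spread out in space. By a theorem of Figotin and Schenker, the power dissipation condition gives such a system a conservative extension, but the theorem assigns no position to the hidden variables. We strengthen it by making the extension local: the hidden variables are located in space, are coupled pointwise, and travel with finite speed. We prove that (i) on a line or a tree the minimal extension is local, with the same speed as the friction, and on every other proper geodesic space this can fail for all extensions; (ii) in $\R^d$ every strictly dissipative friction with finite speed and integrable memory has a local extension, and for $d\ge2$ neither strictness nor integrability can be dropped. We also extend the Maxwell equations for a homogeneous isotropic dielectric with spatial dispersion to a conservative symmetric hyperbolic system, with no increase of speed.
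\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we ask where a dispersive and lossy medium keeps the energy it absorbs, and how fast that energy moves. The setting is that of Figotin and Schenker \cite{FS}. The state $v(t)$ belongs to a Hilbert space $H_0$ and, after the mass operator has been scaled out, obeys
\begin{equation}\label{open}
\partial_t v(t)=-\ii Av(t)-\int_0^\infty a(\tau)v(t-\tau)\,d\tau+f(t),
\end{equation}
with $A$ self-adjoint, $a$ an operator valued \emph{friction function} and $f$ an external force. The main theorem of \cite{FS} says that (\ref{open}) results from eliminating a hidden variable $w\in H_1$ from a conservative system
\begin{equation}\label{closed}
\partial_t v=-\ii Av-\ii\Gamma w+f,\qquad
\partial_t w=-\ii\Gamma^\dagger v-\ii\Omega_1w,\qquad \Omega_1=\Omega_1^\dagger,
\end{equation}
if and only if the total work of the friction is never positive. This is the \emph{power dissipation condition}. The minimal such extension is unique.

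In a continuous medium $v$ is a field on a space $M$. If $a(t)$ acts pointwise, one can attach hidden variables to each point separately. If there is spatial dispersion, $a(t)$ connects different points, and the natural requirement is that it connect only points at distance at most $ct$. We then say that $a$ has \emph{speed at most $c$}. One would like (\ref{closed}) to respect this structure: $w$ should be a field on $M$, the coupling $\Gamma$ should act pointwise, and $e^{-\ii t\Omega_1}$ should propagate with speed at most $c$. We call such an extension \emph{$c$-local}. It provides a non-negative distribution of energy in space which moves with finite speed. The theorem of \cite{FS} gives no information on any of this.

\emph{Our main result is that on a line, and more generally on a tree, the minimal extension of a dissipative friction of speed at most $c$ is always $c$-local, and that this property characterizes trees.} No homogeneity in space is assumed, and instantaneous friction is allowed. When $M$ is a single point the statement is the theorem of \cite{FS}.

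The result for trees leads to one in every dimension. \emph{In $\R^d$, a strictly dissipative friction with finite speed and integrable memory has a $c'$-local extension for some finite $c'$.} Some extra hypothesis is unavoidable: for each $d\geq2$ we exhibit a scalar homogeneous dissipative friction of finite speed with no local extension of any speed.

For a homogeneous isotropic dielectric in $\R^3$, possibly optically active, we need neither strict dissipation nor a larger speed. If the friction $a=4\pi\partial_t\chi$ defined by the susceptibility is continuous in time, dissipative and of speed at most $c$, the Maxwell equations have the conservative extension
\begin{equation}\label{maxwell}
\begin{split}
\partial_t\mathbf H&=-\nabla\times\mathbf E,\\
\partial_t\mathbf E&=\nabla\times\mathbf H-(g,\mathbf\Psi)_{\mathcal N}-4\pi\mathbf j,\\
\partial_t\mathbf\Psi&=-\ii\Omega\mathbf\Psi-\ii V_T\nabla\times\mathbf\Psi-V_L\nabla\Phi+\mathbf E\,g,\\
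\partial_t\Phi&=-\ii\Omega\Phi-V_L\nabla\cdot\mathbf\Psi.
\end{split}
\end{equation}
Here $\mathbf j$ is the external current. The hidden fields $\mathbf\Psi$ and $\Phi$ have components in a Hilbert space $\mathcal N$, $g\in\mathcal N$, and $\Omega,V_T,V_L$ are self-adjoint operators in $\mathcal N$ with $\|V_T\|,\|V_L\|\le c$. For $V_T=V_L=0$ one recovers the extended Maxwell equations of \cite{FS}.

Auxiliary fields for pointwise susceptibilities go back to Tip \cite{Tip}; see the survey \cite{CJK}. In \cite{FS2} the extension of \cite{FS} is given a Hamiltonian structure. The coupling there is the square root of the dissipative part of the response, and a square root need not preserve finite range. Maslovski and Simovski \cite{MS} study spatially dispersive media which are \emph{assumed} to come from a local first order system. We address the existence of such a system, allowing infinitely many hidden fields.

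The closest existence result known to us is the two variable Nevanlinna representation of Agler, Tully-Doyle and Young \cite{ATY}, with operator valued versions in \cite{BKV}. In light cone coordinates it yields a local extension for a \emph{translation invariant} medium on the line, and we use it to derive (\ref{maxwell}). Our construction on trees uses subspaces generated by regions of space-time. The same idea, for quadrants in $\Z^2$, underlies the Agler decompositions of Ball, Sadosky and Vinnikov \cite{BSV}; see also \cite{BK}. Trees mark the limit of other dilation theorems as well \cite{DPP,Op}. The representation of \cite{ATY} is known to fail for some functions of three variables, and causal quantum operations need not be localizable \cite{BGNP}. Our counterexamples are of the same family, but the one in $\R^d$ excludes all finite speeds at once.

Section 2 defines local extensions and shows that they make the coupled system propagate with finite speed. Section 3 states the results. Section 4 treats the examples: the isotropic dielectric, and the media without local extensions. Section 5 contains the proofs of the two general existence theorems, and the Appendix supplies a standard commutator estimate.

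\section{Modelling hidden variables located in space}

\subsection{Conservative extensions}

The space $H_0$ is separable, and scalar products are linear in the second argument. We use the class of friction functions of \cite{FS}, with continuity relaxed to measurability.

\begin{condition}[friction function]\label{cond}
We have $a(t)=\alpha_\infty\delta(t)+\alpha(t)$, where $\alpha_\infty\ge0$ is bounded and $\alpha:[0,\infty)\to\mathcal B(H_0)$ is weakly measurable with $\sup_t\|\alpha(t)\|<\infty$.
\end{condition}

Put $\alpha_e(t)=\alpha(t)$ and $\alpha_e(-t)=\alpha(t)^\dagger$ for $t>0$. A \emph{history} is a function in $L^2(\R;H_0)$ which vanishes for large $|t|$. On histories define
\begin{equation}\label{form}
\langle u,u'\rangle_a=2\int(u(t),\alpha_\infty u'(t))\,dt+\iint(u(t),\alpha_e(t-\tau)u'(\tau))\,dt\,d\tau .
\end{equation}
The power dissipation condition reads
\begin{equation}\label{pdc}
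\langle u,u\rangle_a\ge0\quad\text{for every history }u.
\end{equation}
Since $\Gamma$ is unbounded when $\alpha_\infty\neq0$, we work with the integrated coupling, formally $Ju=\int e^{\ii t\Omega_1}\Gamma^\dagger u(t)\,dt$.

\begin{definition}
A \emph{conservative extension} of $a$ consists of a Hilbert space $H_1$, a self-adjoint operator $\Omega_1$ in $H_1$, and a linear map $J$ from histories to $H_1$, such that
\begin{equation}\label{ext}
(Ju,Ju')=\langle u,u'\rangle_a,\qquad e^{\ii s\Omega_1}Ju=J\big(u(\cdot-s)\big).
\end{equation}
It is \emph{minimal} if the image of $J$ is dense.
\end{definition}

Clearly (\ref{ext}) implies (\ref{pdc}). Conversely, given (\ref{pdc}), complete the histories modulo null vectors in the form (\ref{form}). Time translations then act as a strongly continuous unitary group, which defines $\Omega_1$. This is the minimal extension of \cite[Theorem 7.1]{FS}, and (\ref{ext}) determines it up to isomorphism. To recover the coupling in (\ref{closed}), extend $J$ by continuity to $L^1\cap L^2$ and put $S^\dagger v=J(e^t1_{t<0}\,v)$ and $\Gamma=S(I-\ii\Omega_1)$.

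We call $a$ \emph{regular} if $\alpha_\infty=0$ and $\alpha_e$ extends to a strongly continuous function on $\R$. For any extension let
\begin{equation}\label{Kr}
G_rv=(2r)^{-1}J(1_{[-r,r]}\,v).
\end{equation}
If $a$ is regular, (\ref{ext}) shows that $G_r$ converges strongly as $r\to0$. The limit is $\Gamma^\dagger$, the formal expression for $J$ is valid, and
\begin{equation}\label{bochner}
\alpha_e(t)=\Gamma e^{-\ii t\Omega_1}\Gamma^\dagger .
\end{equation}

\subsection{Range, speed and locality}

Throughout, $M$ is a proper geodesic metric space: closed balls are compact, and any two points $x,y$ are joined by a path whose length is their distance $|xy|$. We write $\Delta^r=\{x:\dist(x,\Delta)\le r\}$.

A \emph{localization} of a Hilbert space $H$ is a projection valued measure $E$ on the Borel sets of $M$ with $E(M)=I$. A vector $v$ is \emph{supported in} $\Delta$ if $E(\Delta)v=v$. We fix a localization $E_0$ of $H_0$, and let it act on histories at each time separately. In a space of fields $E_0(\Delta)$ is multiplication by $1_\Delta$.

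A bounded operator $L$ between localized spaces has \emph{range at most $r$} if
\[
E'(\Delta')LE(\Delta)=0\quad\text{whenever }\dist(\Delta,\Delta')>r.
\]
Equivalently, $L$ takes vectors supported in $\Delta$ to vectors supported in $\Delta^r$. This property is preserved by adjoints, linear combinations and weak limits. Ranges add under composition. Range zero means that $E'(\Delta)L=LE(\Delta)$ for all $\Delta$.

\begin{definition}\label{deflocal}
Let $c>0$. The friction $a$ has \emph{speed at most $c$} if $\alpha_\infty$ has range zero and $\alpha(t)$ has range at most $ct$ for almost every $t$. A conservative extension is \emph{$c$-local} if $H_1$ has a localization $E_1$ such that
\begin{enumerate}
\item[(L1)] $e^{-\ii t\Omega_1}$ has range at most $c|t|$, for all $t\in\R$;
\item[(L2)] the restriction $J_r$ of $J$ to $L^2([-r,r];H_0)$ has range at most $cr$, for all $r>0$.
\end{enumerate}
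\end{definition}

For regular $a$, and given (L1), condition (L2) says exactly that $\Gamma^\dagger$ has range zero. One direction follows from $G_r\to\Gamma^\dagger$ and the other from the integral for $J$. Thus (L2) expresses pointwise coupling.

\begin{proposition}\label{necessary}
If $a$ has a $c$-local extension, it satisfies (\ref{pdc}) and has speed at most $c$.
\end{proposition}

\begin{proof}
We have noted (\ref{pdc}) already. The operator $G_r^\dagger e^{-\ii t\Omega_1}G_r$ has range at most $c(|t|+2r)$. For $t>2r$ it is, by (\ref{ext}), the average of $\alpha$ over $[t-2r,t+2r]$ with a triangular weight. By Lebesgue's differentiation theorem and separability it tends weakly to $\alpha(t)$ for almost every $t$. Finally, $rG_r^\dagger G_r\to\alpha_\infty$ as $r\to0$.
\end{proof}

\subsection{Propagation in the coupled system}

With $f=0$ and initial data $(v_0,w_0)$, the system (\ref{closed}) has for $t\ge0$ the integrated form
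\begin{align}
w(t)&=e^{-\ii t\Omega_1}\big(w_0-\ii J(1_{[0,t]}v)\big),\label{mildw}\\
v(t)&=e^{-\ii tA}v_0-\int_0^te^{-\ii(t-s)A}\Big[\ii(J^\dagger w_0)(s)+\alpha_\infty v(s)\nonumber\\
&\hspace{12em}+\int_0^s\alpha(\tau)v(s-\tau)\,d\tau\Big]ds.\label{mildv}
\end{align}
Here $J^\dagger w_0$ is the locally square integrable function equal to $J_r^\dagger w_0$ on $[-r,r]$; formally it is $\Gamma e^{-\ii s\Omega_1}w_0$. These equations make sense for unbounded $\Gamma$ too.

\begin{proposition}
Suppose that the extension is $c$-local and that $e^{-\ii tA}$ has range at most $c|t|$. If $v_0,w_0$ are supported in $\Delta$, then $v(t),w(t)$ are supported in $\Delta^{ct}$.
\end{proposition}

\begin{proof}
By (L2) with rational $r$, the vector $(J^\dagger w_0)(s)$ is supported in $\Delta^{cs}$ for almost every $s>0$. Hence every Picard iterate of the Volterra equation (\ref{mildv}), starting from zero, is supported in $\Delta^{ct}$ at time $t$, and so is the limit $v(t)$. In (\ref{mildw}) divide $[0,t]$ into intervals $[s,s+h]$. Each contributes a multiple of $e^{-\ii(t-s)\Omega_1}J(1_{[0,h]}v(\cdot+s))$, which is supported in $\Delta^{c(t+2h)}$. Now let $h\to0$.
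\end{proof}

\section{Bases for a local extension}

\subsection{Media on a line or a tree}

We call $M$ a \emph{tree} if any two of its points are joined by only one arc. Points, intervals, the line and locally finite networks without loops are examples.

\begin{theorem}\label{main}
Let $c>0$.

(a) If $M$ is a tree and $a$ satisfies Condition \ref{cond}, the following are equivalent:
\begin{enumerate}
\item[(i)] $a$ satisfies the power dissipation condition and has speed at most $c$;
\item[(ii)] $a$ has a $c$-local conservative extension;
\item[(iii)] the minimal conservative extension of $a$ exists and is $c$-local.
\end{enumerate}

(b) If $M$ is not a tree, there is a regular friction function, with $H_0=\C^4$ and compact support in time, which satisfies (i) but not (ii).
\end{theorem}

Part (a) is proved in Section \ref{sectree} and part (b) in Section \ref{secfour}. If $M$ is a point, every operator has range zero, and (a) reduces to the existence theorem of \cite{FS}.

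\begin{remark}
Part (a) also applies to an arbitrary medium in $\R^d$, one coordinate at a time. If $\varphi:\R^d\to\R$ has Lipschitz constant one, a friction of speed at most $c$ keeps that bound for the localization $E_0\circ\varphi^{-1}$ over the line. Hence the hidden energy of the minimal extension can always be distributed among parallel layers, or concentric shells, so that it crosses them with speed at most $c$.
\end{remark}

\begin{remark}
The minimal extension is unique, but its localization need not be. For $H_0=L^2(\R)$ and $a=\delta(t)I$ we have $H_1=L^2(\R_t\times\R_x)$, and the position $x+bt$ satisfies (L1) and (L2) for every $|b|\le c$.
\end{remark}

\subsection{Media in $\R^d$}

The next theorem assumes no symmetry. Its first hypothesis is the strict positivity which appears in the discussion of losses in \cite[Section 6]{FS}.

\begin{theorem}\label{strict}
Let $M=\R^d$, and let $a$ satisfy Condition \ref{cond} and have speed at most $c$. Suppose that for some $\gamma>0$
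\begin{gather}
\langle u,u\rangle_a\ge2\gamma\int\|u(t)\|^2dt\quad\text{for every history }u,\label{spdc}\\
\|\alpha\|_1:=\int_0^\infty\|\alpha(t)\|\,dt<\infty.\label{memory}
\end{gather}
Choose $0<t_0<t_1$ with $\int_{t\notin[t_0,t_1]}\|\alpha(t)\|\,dt\le\gamma/(8d)$. Then $a$ has a $c'$-local conservative extension with
\begin{equation}\label{speed}
c'=C_d\,c\,\frac{t_1}{t_0}\Big(1+\frac{\|\alpha\|_1}{\gamma}\Big),
\end{equation}
where $C_d$ depends only on $d$.
\end{theorem}

In particular, a dissipative friction with finite speed and integrable memory acquires a local extension when an arbitrarily small term $\gamma\delta(t)I$ is added. The extension is built in Section \ref{secstrict}; we do not claim that it is minimal. Both hypotheses are needed, as we show in Section \ref{secmotzkin}.

\begin{theorem}\label{nogo}
Let $M=\R^d$ with $d\ge2$. Each of the following classes contains a friction function which satisfies (\ref{pdc}) and has finite speed, but has no $c'$-local extension for any $c'<\infty$:
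\begin{enumerate}
\item[(a)] regular, translation invariant friction functions on $H_0=L^2(\R^d)$;
\item[(b)] friction functions satisfying (\ref{memory});
\item[(c)] friction functions satisfying (\ref{spdc}).
\end{enumerate}
\end{theorem}

For vector fields in $\R^3$, isotropy removes the obstruction altogether.

\begin{theorem}\label{iso}
Let $H_0=L^2(\R^3;\C^3)$, and let $a$ be a regular friction function which commutes with translations and proper rotations of vector fields. Then $a$ has a $c$-local extension if and only if it satisfies (\ref{pdc}) and has speed at most $c$. In that case one may take $H_1=L^2(\R^3;(\C^3\otimes\mathcal N)\oplus\mathcal N)$ and
\begin{equation}\label{isoext}
\Omega_1=\begin{bmatrix}\Omega+V_T\nabla\times&-\ii V_L\nabla\\-\ii V_L\nabla\cdot&\Omega\end{bmatrix},\qquad
\Gamma^\dagger\mathbf E=\begin{bmatrix}\mathbf E\otimes g\\0\end{bmatrix},
\end{equation}
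where $g$ is a vector and $\Omega,V_T,V_L$ are self-adjoint operators in a Hilbert space $\mathcal N$, with $\|V_T\|,\|V_L\|\le c$.
\end{theorem}

Inserting (\ref{isoext}) in (\ref{closed}), with the vacuum Maxwell operator for $A$ and with $w=-\ii(\mathbf\Psi,\Phi)$, gives (\ref{maxwell}).

\section{Examples of media with and without local extensions}

\subsection{Maxwell equations for isotropic media with spatial dispersion}

We recall the following result \cite[Theorems 1.5 and 1.6]{ATY}.

\begin{theorem}[Agler, Tully-Doyle, Young]\label{aty}
Let $F$ be analytic with $\im F\ge0$ on $\{\im z_1>0,\ \im z_2>0\}$, and let $\liminf_{y\to\infty}y|F(\ii y,\ii y)|<\infty$. Then in some Hilbert space there are a vector $g$, a self-adjoint operator $\Omega$ and an operator $0\le Y\le I$ such that
\[
F(z_1,z_2)=\big(g,[\Omega-z_1Y-z_2(I-Y)]^{-1}g\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{iso}]
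Necessity is Proposition \ref{necessary}. For sufficiency, note that $\alpha(t)$ is convolution with a distribution supported in $|x|\le ct$. Its symbol $\alpha(t,k)$ is therefore entire in $k$, of exponential type at most $ct$, and bounded by $C=\sup\|\alpha\|$ for real $k$. The symbol is continuous in $t$, since for a test field $\mathbf E$ the fields $\alpha(t)\mathbf E$ are continuous in $L^2$ with locally uniformly bounded supports, hence continuous in $L^1$.

The matrix $\alpha(t,se_3)$ commutes with rotations about $e_3$. So it is diagonal in the basis $e_3$, $e_\pm=(e_1\pm\ii e_2)/\sqrt2$, with entries $a_0(t,s)$, $a_\pm(t,s)$. The half turn about $e_1$, and the full rotation invariance at $k=0$, give
\begin{equation}\label{sym}
a_0(t,-s)=a_0(t,s),\qquad a_-(t,s)=a_+(t,-s),\qquad a_0(t,0)=a_+(t,0).
\end{equation}

Let $b$ be $a_0$ or $a_+$. By the Phragm\'en--Lindel\"of principle $|b(t,s)|\le Ce^{ct|\im s|}$. Hence
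\[
h(\zeta,s)=\ii\int_0^\infty e^{\ii\zeta t}b(t,s)\,dt
\]
is analytic for $\im\zeta>c|\im s|$, and $|h|\le C/(\im\zeta-c|\im s|)$. Condition (\ref{pdc}) implies that the Laplace transform of $a$ has non-negative real part \cite[Section 2.3]{FS}. Its symbol is continuous in $k$, so $\im h\ge0$ for real $s$.

Positivity spreads to complex $s$ by a known argument; compare \cite{CLSZ}. Let $\omega,\eta,s',s''$ be real and $0<\varepsilon\le\eta-c|s''|$. The function
\[
\lambda\mapsto h\big(\omega+\ii\varepsilon+\lambda(\eta-\varepsilon),\,s'+\lambda s''\big)
\]
is analytic and bounded on $\im\lambda\ge0$, with non-negative imaginary part for real $\lambda$. The Poisson formula at $\lambda=\ii$ gives $\im h(\omega+\ii\eta,s'+\ii s'')\ge0$.

Thus Theorem \ref{aty} applies in the variables $z_1=\zeta-cs$, $z_2=\zeta+cs$. With $V=c(2Y-I)$ it gives $h=(g,(\Omega+sV-\zeta)^{-1}g)$. Inverting the Laplace transform,
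\begin{equation}\label{oned}
b(t,s)=\big(g,e^{-\ii t(\Omega+sV)}g\big),\qquad \|V\|\le c,\quad s\in\R .
\end{equation}

We have one representation (\ref{oned}) for $a_+$, with $V=V_T$, and one for $a_0$, with $V=V_L$. By the last identity in (\ref{sym}), the spectral measure of $g$ for $\Omega$ is the same in both. Identifying the two cyclic subspaces generated by $g$, we may write the two spaces as $\mathcal K\oplus\mathcal K_T$ and $\mathcal K\oplus\mathcal K_L$. Here $g\in\mathcal K$, and $\mathcal K$ reduces both operators $\Omega$, which agree on it. Put $\mathcal N=\mathcal K\oplus\mathcal K_T\oplus\mathcal K_L$, let $\Omega$ act on each summand as before, and extend $V_T$ and $V_L$ by zero. Both representations now hold in $\mathcal N$ with the same $g$ and $\Omega$.

Define $\Omega_1$ by (\ref{isoext}), that is, as the self-adjoint Fourier multiplier
\[
\Omega_1(k)=\Omega+W(k),\qquad W(k)=\begin{bmatrix}V_T\,\ii k\times&V_Lk\\V_Lk^{\mathrm T}&0\end{bmatrix}.
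\]
It commutes with rotations. Since $\ii e_3\times e_\pm=\pm e_\pm$, the operator $\Omega_1(se_3)$ equals $\Omega\pm sV_T$ on $e_\pm\otimes\mathcal N$. On the vectors $(e_3\otimes\psi,\pm\psi)$ it acts as $\Omega\pm sV_L$. Hence the symbol of $\Gamma e^{-\ii t\Omega_1}\Gamma^\dagger$ at $se_3$ is diagonal, with entries $\frac12[a_0(t,s)+a_0(t,-s)]$ and $a_+(t,\pm s)$. By (\ref{sym}) it equals $\alpha(t,se_3)$. Rotation invariance gives (\ref{bochner}) for $t\ge0$, and adjoints give it for $t<0$.

The same computation shows that $\|W(k)\|\le c|k|$ for real $k$. Therefore $e^{-\ii t\Omega_1(k)}$ is entire in $k$ with norm at most $e^{c|t||\im k|}$, and (L1) follows from the Paley--Wiener--Schwartz theorem. Finally, $\Gamma^\dagger$ has range zero.
\end{proof}

\subsection{Four coupled points}\label{secfour}

\begin{proof}[Proof of Theorem \ref{main}(b)]
A geodesic space is a tree if and only if all quadruples of points satisfy
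\begin{equation}\label{four}
|x_1x_2|+|y_1y_2|\le\max\big\{|x_1y_1|+|x_2y_2|,\ |x_1y_2|+|x_2y_1|\big\};
\end{equation}
see \cite[Chapter 3]{Ev}. Take four points, necessarily distinct, which violate (\ref{four}). Choose numbers $D_{ij}>|x_iy_j|$ with
\[
D_{11}+D_{22}=D_{12}+D_{21}<|x_1x_2|+|y_1y_2|.
\]
The equality allows us to write $D_{ij}=r_i+s_j$. Adding a constant to the $r_i$ and subtracting it from the $s_j$, we arrange that
\begin{equation}\label{radii}
r_i+s_j>|x_iy_j|,\qquad r_1+r_2<|x_1x_2|,\qquad s_1+s_2<|y_1y_2|.
\end{equation}
The triangle inequality gives $2r_i+s_1+s_2>|y_1y_2|$, so $r_i>0$. Likewise $s_j>0$.

Let $H_0=\C^4$ have an orthonormal basis $e_z$ indexed by the four points, with $e_z$ supported at $z$. Put $t_{x_i}=-r_i/c$ and $t_{y_j}=s_j/c$. Let $n_{x_1},n_{x_2}$ be an orthonormal basis of $\C^2$, and let $n_{y_1},n_{y_2}$ be $(n_{x_1}\pm n_{x_2})/\sqrt2$. Define a regular friction by
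\[
(e_z,\alpha_e(t)e_{z'})=(n_z,n_{z'})\,\phi(t-t_z+t_{z'}),\qquad\phi(t)=\max\{0,1-|t|/\varepsilon\}.
\]
With $\psi_t=\varepsilon^{-1/2}1_{[t,t+\varepsilon]}\in L^2(\R)$, the kernel $\alpha_e(t-\tau)$ is the Gram kernel of the vectors $n_z\otimes\psi_{t-t_z}$. So (\ref{pdc}) holds. The only non-zero off-diagonal entries join some $x_i$ to some $y_j$, and they vanish unless $c|t|>r_i+s_j-c\varepsilon$. For small $\varepsilon$ the speed is therefore at most $c$.

Suppose that there is a $c$-local extension, and put $w_z=e^{\ii t_z\Omega_1}\Gamma^\dagger e_z$. By (\ref{bochner}), $(w_z,w_{z'})=(n_z,n_{z'})$. Hence these are unit vectors, and $w_{y_1},w_{y_2}$ equal $(w_{x_1}\pm w_{x_2})/\sqrt2$. Each $w_z$ is supported in the closed ball $\Delta_z$ of radius $c|t_z|$ about $z$. By (\ref{radii}), $\Delta_{x_1}\cap\Delta_{x_2}=\Delta_{y_1}\cap\Delta_{y_2}=\emptyset$. For $P=E_1(\Delta_{x_1})$ and $P'=E_1(\Delta_{y_1})$ we obtain
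\[
P'Pw_{x_2}=0,\qquad PP'w_{x_2}=\tfrac1{\sqrt2}Pw_{y_1}=\tfrac12w_{x_1}.
\]
This is impossible, because $P$ and $P'$ commute.
\end{proof}

\subsection{Media with no extension of finite speed}\label{secmotzkin}

The obstruction here is a non-negative polynomial which is not a sum of squares. Rudin \cite{Ru} used such polynomials in the extension problem for positive definite functions. We take Motzkin's form
\[
m(u_1,u_2,u_3)=u_1^4u_2^2+u_1^2u_2^4+u_3^6-3u_1^2u_2^2u_3^2 ,
\]
which is non-negative on $\R^3$ and is not a sum of squares of real polynomials \cite{Re}. For $d\ge2$ define, in $L^2(\R^d)$,
\[
p(k)=m(\sin k_1,\ \sin k_2,\ \sin\sqrt2k_1),\qquad B=I-\tfrac13p(-\ii\nabla).
\]
Then $0\le B\le I$. Moreover $B$ is a finite combination of translations, and its range is at most $6\sqrt2$.

\begin{lemma}\label{sos}
There is no sequence of operators $L_n$, from $L^2(\R^d)$ to Hilbert spaces localized over $\R^d$, with a common bound $R$ on their ranges and with $L_n^\dagger L_n\to2(I-B)$ in norm.
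\end{lemma}

\begin{proof}
As $\sqrt2$ is irrational, there are integers $l_n$ and non-zero numbers $\varepsilon_n\to0$ with $2\pi\sqrt2\,l_n\equiv\varepsilon_n$ modulo $2\pi$. Put $k^{(n)}=(2\pi l_n,0,\dots,0)$. Since $m$ is homogeneous,
\begin{equation}\label{blowup}
\varepsilon_n^{-6}p(k^{(n)}+\varepsilon_ny)\to q(y):=m(y_1,y_2,1+\sqrt2y_1)
\end{equation}
locally uniformly in $y\in\R^d$. The polynomial $q$ is not a sum of squares, because its homogenization is $m$ composed with an invertible linear map.

Suppose that the $L_n$ exist. Passing to a subsequence of the $L_n$, we may assume that $\|L_n^\dagger L_n-\frac23p(-\ii\nabla)\|\le|\varepsilon_n|^7$. Let $v_n$ be a unit vector whose Fourier transform is supported within distance $\varepsilon_n^2$ of $k^{(n)}$. With $X,X'$ the position operators of the two spaces, put
\[
F_n(y)=\varepsilon_n^{-3}e^{-\ii\varepsilon_ny\cdot X'}L_ne^{\ii\varepsilon_ny\cdot X}v_n .
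\]
By (\ref{blowup}), $\|F_n(y)\|^2\to\frac23q(y)$ for every $y$. By Lemma \ref{bern}, applied repeatedly, $F_n$ is smooth, and its Taylor polynomial $P_n$ of degree three at the origin satisfies
\[
\|F_n(y)-P_n(y)\|\le|\varepsilon_n|^{-3}\big(|\varepsilon_n||y|R\big)^4\|L_n\|\to0 .
\]
Hence $\|P_n(y)\|^2\to\frac23q(y)$. The coefficients of $P_n$ are fixed linear combinations of finitely many of its values, so they are bounded. Along a subsequence their Gram matrices converge to a positive semi-definite matrix $G$, and $\frac23q(y)=\sum_{\mu,\mu'}G_{\mu\mu'}y^\mu y^{\mu'}$. Diagonalizing the real part of $G$ expresses $q$ as a sum of squares, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
(a) Take the regular friction
\begin{equation}\label{bad}
\alpha_e(t)=\sum_{l\in\Z}\phi(t-l)B^{|l|},\qquad\phi(t)=\max\{0,1-2|t|\}.
\end{equation}
For $0\le b\le1$ the sequence $b^{|l|}$ is positive definite, and $\phi$ has a non-negative Fourier transform. So $\sum_l\phi(t-l)b^{|l|}$ is positive definite, and the spectral theorem for $B$ gives (\ref{pdc}). If $\phi(t-l)\neq0$ then $|l|\le2|t|$, so the speed is at most $12\sqrt2$. In a $c'$-local extension, the operator $L=(I-e^{\ii\Omega_1})\Gamma^\dagger$ would have range at most $c'$, and
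\[
L^\dagger L=2\alpha_e(0)-\alpha_e(1)-\alpha_e(-1)=2(I-B).
\]
This contradicts Lemma \ref{sos}.

In the remaining cases $H_0=\bigoplus_{n\ge1}L^2(\R^d)$, and $\alpha$ still denotes (\ref{bad}).

(b) Take $a(t)=\bigoplus_n2^{-n}e^{-t/n}\alpha(t)$. It is regular and has the same speed bound. It satisfies (\ref{memory}), and it satisfies (\ref{pdc}) because $e^{-|t|/n}$ is positive definite. Given a $c'$-local extension, let $L_n$ be the restriction of $2^{n/2}(I-e^{\ii\Omega_1})\Gamma^\dagger$ to the $n$th summand. Then $L_n^\dagger L_n=2(I-e^{-1/n}B)$, again contradicting the lemma.

(c) Let $(D_nv)(x)=n^{-d/2}v(x/n)$ and $a(t)=\delta(t)I+\bigoplus_nD_n\alpha(t/n)D_n^{-1}$. It has the same speed bound and satisfies (\ref{spdc}) with $\gamma=1$. Given a $c'$-local extension, put
\[
L_nv=J\big((\phi_n-\phi_n(\cdot-n))\,D_nv\big),\qquad\phi_n=n^{-1/2}1_{[0,\sqrt n]},
\]
with $D_nv$ placed in the $n$th summand. By (L2), $L_n$ has range at most $2c'$ when $H_1$ is given the localization $\Delta\mapsto E_1(n\Delta)$. The instantaneous term contributes $4n^{-1/2}I$ to $L_n^\dagger L_n$. Since (\ref{bad}) is Lipschitz in norm, the retarded term contributes $2(I-B)+O(n^{-1/2})$. The lemma is contradicted once more.
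\end{proof}

\section{Proofs of the existence theorems}

\subsection{Localization of the minimal extension on a tree}\label{sectree}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{necessary}. Assume (i), and let $\{H_1,\Omega_1,J\}$ be the minimal extension. We have to construct $E_1$.

\emph{Hidden states belonging to an open set.} For open $O\subset M$ let $K(O)\subset H_1$ be the closed span of the vectors $J_ru$, where $r>0$ and $u\in L^2([-r,r];H_0)$ is supported in a compact set $C$ with $C^{cr}\subset O$. These subspaces increase with $O$ and have the following properties.
\begin{enumerate}
\item[(K1)] The union of the $K(O)$ over bounded $O$ is dense in $H_1$.
\item[(K2)] If $O\cap O'=\emptyset$, then $K(O)\perp K(O')$.
\item[(K3)] If $O^{c|t|}\subset O'$, then $e^{-\ii t\Omega_1}K(O)\subset K(O')$.
\item[(K4)] If $U$ is bounded and $U^{cr}\subset O'$, then $J_r$ maps histories supported in $U$ into $K(O')$.
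\end{enumerate}
Property (K1) follows from minimality and the boundedness of each $J_r$. For (K4) take $C=\overline U$. For (K3), a time shift replaces $r$ by $r+|t|$, and $C^{c(r+|t|)}=(C^{cr})^{c|t|}$ because $M$ is geodesic. For (K2), take generators $J_ru$ and $J_{r'}u'$ with compact sets $C$ and $C'$. Then $\dist(C,C')>c(r+r')$, since otherwise a shortest path from $C$ to $C'$ would contain a point of $O\cap O'$. Only times with $|t-\tau|\le r+r'$ occur in (\ref{form}), so the speed bound gives $\langle u,u'\rangle_a=0$.

\emph{A commuting family of projections.} Fix a root $o\in M$, and write $x\le y$ if $x$ lies on the segment $[o,y]$. The set $T_x=\{y:y\ge x\}$ is closed, and $O_x=\{y:y>x\}$ is open. Since every path into $O_x$ passes through $x$,
\begin{equation}\label{gate}
|yz|=|yx|+|xz|\qquad\text{for }y\notin O_x,\ z\in T_x .
\end{equation}
If $x\le x'$ then $O_{x'}\subset O_x$. If $x$ and $x'$ are incomparable, then $T_x\cap T_{x'}=\emptyset$ and $\dist(T_x,T_{x'})=|xx'|$. Let $P_x$ be the orthogonal projection onto $K(O_x)$. In the first case $P_{x'}\le P_x$, and in the second $P_xP_{x'}=0$ by (K2). \emph{Thus all the $P_x$ commute, and this is what we gain from the absence of loops.}

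\emph{The localization.} Choose a countable set $D\subset M$ which meets every segment $[o,y]$ in a dense subset. For example, take the points at rational distance from $o$ on the segments leading to a dense sequence. Let $F$ be the joint spectral measure of $\{P_x\}_{x\in D}$ on $\{0,1\}^D$, so that $P_x=F\{\sigma:\sigma_x=1\}$. Put $\Sigma(\sigma)=\{x\in D:\sigma_x=1\}$.

The countably many relations above show that, for $F$-almost every $\sigma$, the set $\Sigma(\sigma)$ is totally ordered and contains every point of $D$ lying below one of its points. It is also almost everywhere bounded. Indeed, if $|ox|\ge R$, then by (K2) $P_x$ annihilates $K(\{y:|oy|<R\})$. So the projection $F\{\sigma:\Sigma(\sigma)\text{ is unbounded}\}$ annihilates all these subspaces, and it vanishes by (K1).

As $M$ is complete, a bounded totally ordered set has a supremum. Put $\xi(\sigma)=\sup(\Sigma(\sigma)\cup\{o\})$. This map is measurable, being the limit of the maxima over an increasing sequence of finite subsets of $D$. Define $E_1=F\circ\xi^{-1}$. For $x\in D$, the inequality $\xi(\sigma)>x$ implies $\sigma_x=1$, which in turn implies $\xi(\sigma)\ge x$. Therefore
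\begin{equation}\label{sandwich}
E_1(O_x)H_1\subset K(O_x)\subset E_1(T_x)H_1,\qquad x\in D.
\end{equation}
Together with (K2), this gives
\begin{equation}\label{kill}
E_1(M\setminus T_x)K(O_x)=0,\qquad E_1(O_x)K(M\setminus T_x)=0,\qquad x\in D.
\end{equation}

\emph{A test for the range.} An operator $L$ has range at most $\rho$ provided that any two points $y,y'$ with $|yy'|>\rho$ have open neighborhoods $U,U'$ with $E'(U')LE(U)=0$. To see this, let $\Delta,\Delta'$ be compact and at distance greater than $\rho$. By the Lebesgue number lemma they can be cut into finitely many Borel pieces so that each product of pieces lies in some $U\times U'$. Hence $E'(\Delta')LE(\Delta)=0$. For general sets, pass to closures and exhaust them by compact sets.

\emph{Proof of (L1).} Let $\rho=c|t|$ and $|yy'|>\rho$. Taking adjoints interchanges $y$ and $y'$ and changes the sign of $t$, so two cases suffice.

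If $y'<y$, choose $x',x\in D$ with $y'<x'<x<y$ and $|xx'|>\rho$. By (\ref{gate}), $O_x^\rho\subset O_{x'}$. By (\ref{sandwich}) and (K3), $e^{-\ii t\Omega_1}$ maps $E_1(O_x)H_1$ into $K(O_{x'})$. By (\ref{kill}) we may take $U=O_x$ and $U'=M\setminus T_{x'}$.

If $y$ and $y'$ are incomparable, choose incomparable $x<y$ and $x'<y'$ in $D$ with $|xx'|>\rho$. Then $O_x^\rho\subset M\setminus T_{x'}$, so $e^{-\ii t\Omega_1}$ maps $E_1(O_x)H_1$ into $K(M\setminus T_{x'})$. By (\ref{kill}) we may take $U=O_x$ and $U'=O_{x'}$.

\emph{Proof of (L2).} Let $\rho=cr$ and $|yy'|>\rho$.

If $y'<y$, choose $x'\in D$ with $y'<x'<y$ and $|yx'|>\rho$. By (\ref{gate}), a small ball $U$ about $y$ has $U^\rho\subset O_{x'}$. By (K4) and (\ref{kill}) we may take $U'=M\setminus T_{x'}$.

Otherwise $y'\notin[o,y]$. Choose $x'\in D$ with $x'<y'$, so close to $y'$ that $x'\notin[o,y]$ and $|yx'|>\rho$. By (\ref{gate}), a small ball $U$ about $y$ has $U^\rho\subset M\setminus T_{x'}$. By (K4) and (\ref{kill}) we may take $U'=O_{x'}$.
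\end{proof}

\subsection{Decomposition of a strictly dissipative friction}\label{secstrict}

We shall write $a$ as a sum of $2d$ dissipative frictions, each of which has finite speed on a tree of dyadic cubes. We borrow two standard devices: shifted dyadic grids, as in \cite{Mei}, and the IMS localization formula \cite[Chapter 3]{CFKS}.

Let $\nu=2d+1$. Since $2$ is invertible modulo $\nu$, for $j\in\{1,\dots,2d\}$ and $n\in\Z$ there is a unique $\theta_{j,n}\in\{1,\dots,2d\}$ congruent to $2^{-n}j$. Let $\mathcal D^j_n$ be the partition of $\R^d$ into the cubes
\[
2^n\Big([0,1)^d+l+\frac{\theta_{j,n}}\nu(1,\dots,1)\Big),\qquad l\in\Z^d,
\]
and let $W^j_n$ be the union of their boundaries. As $\theta_{j,n-1}\equiv2\theta_{j,n}$, the partition $\mathcal D^j_{n-1}$ refines $\mathcal D^j_n$. The origin is at distance at least $2^n/\nu$ from $W_n^j$, so any two cubes of the $j$th grid lie in a common larger one.

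For fixed $n$, parallel walls of different grids are at least $2^n/\nu$ apart. So in each coordinate direction at most one grid has a wall closer than $2^n/(2\nu)$ to a given point. There are $2d>d$ grids, and hence
\begin{equation}\label{cover}
\text{for all $x$ and $n$ there is $j$ with }\dist(x,W_n^j)\ge2^n/(2\nu).
\end{equation}

\begin{lemma}\label{dyadic}
Fix $j$ and $\lambda>0$. Let $b=\beta_\infty\delta+\beta$ satisfy Condition \ref{cond} and (\ref{pdc}), with $\beta_\infty$ of range zero. Suppose that, for almost every $t$, $\beta(t)$ commutes with $E_0(Q)$ whenever $Q\in\mathcal D_n^j$ and $2^n\ge\lambda t$. Then $b$ has a $2\sqrt d\,\lambda$-local extension over $\R^d$.
\end{lemma}

\begin{proof}
Take the cubes of the grid as vertices, and join each $Q\in\mathcal D^j_n$ to its parent in $\mathcal D^j_{n+1}$ by an edge of length $2^n$. The completion $\mathcal T$ of this graph is a tree. It is proper, since every bounded set lies in the part descending from a single cube, and that part is totally bounded.

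The cubes containing $x\in\R^d$ converge in $\mathcal T$, as $n\to-\infty$, to a point $\iota(x)$. The map $\iota$ is Borel, as a limit of step functions. For $Q\in\mathcal D^j_n$, the set $\iota(Q)$ lies within distance $2^n$ of the vertex $Q$. Define $\pi:\mathcal T\to\R^d$ by sending each cube to its center, interpolating linearly on edges, and extending by continuity. Then $\pi$ has Lipschitz constant $\sqrt d/2$, and $\pi(\iota(x))=x$.

Localize $H_0$ over $\mathcal T$ by $E_0\circ\iota^{-1}$. The operator $\beta_\infty$ still has range zero. Choosing $n$ with $\lambda t\le2^n<2\lambda t$, we see that $\beta(t)$ has range at most $2^{n+1}<4\lambda t$. By Theorem \ref{main}(a), $b$ has a $4\lambda$-local extension over $\mathcal T$. Now push both localizations forward by $\pi$. This restores $E_0$ and multiplies all bounds on ranges by $\sqrt d/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
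For an integer $N$ to be chosen, put
\[
\psi_j(x)=\max\Big\{0,\ 2^{-N}\dist(x,W_N^j)-\frac1{4\nu}\Big\},\qquad
\chi_j=\psi_j\Big(\sum_i\psi_i^2\Big)^{-1/2}.
\]
By (\ref{cover}), $\max_j\psi_j\ge1/(4\nu)$ everywhere. So $\sum_j\chi_j^2=1$, and $\chi_j$ has Lipschitz constant at most $C_d'2^{-N}$ with $C_d'$ depending only on $d$. We write $\chi_j$ also for the operator $\int\chi_j\,dE_0$.

Let $\alpha'=1_{[t_0,t_1]}\alpha$, and define the remainder
\[
\rho=\alpha-\sum_j\chi_j\alpha'\chi_j=(\alpha-\alpha')+\sum_j\chi_j[\chi_j,\alpha'] .
\]
The operator $\rho(t)$ has range at most $ct$ for almost every $t$. By Lemma \ref{bern},
\[
\|\rho\|_1\le\frac\gamma{8d}+2d\,C_d'2^{-N}ct_1\|\alpha\|_1 .
\]
Take the least $N$ for which $2^N>4\nu ct_1$ and the last term is at most $\gamma/(8d)$. Then $\|\rho\|_1\le\gamma/(4d)$, and $2^N\le C_d''ct_1(1+\|\alpha\|_1/\gamma)$.

Next we share $\rho$ among the grids. Let $S_{j,n}$ be the set of $x$ for which $j$ is the first index satisfying (\ref{cover}). Let $n(t)$ be the least integer with $2^{n(t)}\ge4\nu ct$, and put
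\[
\rho_j(t)=\rho(t)E_0(S_{j,n(t)}).
\]
Then $\sum_j\rho_j=\rho$ and $\|\rho_j\|_1\le\gamma/(4d)$. Since $\alpha_\infty$ commutes with the $\chi_j$, we have $a=\sum_{j=1}^{2d}b_j$ with
\begin{equation}\label{bj}
b_j=\chi_j\Big[\Big(\alpha_\infty-\frac\gamma2\Big)\delta+\alpha'\Big]\chi_j+\Big[\frac\gamma{4d}\,\delta+\rho_j\Big].
\end{equation}

Each $b_j$ is dissipative. Indeed, by Young's inequality a retarded term $\beta$ contributes at most $2\|\beta\|_1\int\|u\|^2$ to the form (\ref{form}) in absolute value. So the second bracket in (\ref{bj}) satisfies (\ref{pdc}). By (\ref{spdc}), the form of the first bracket is at least $(2\gamma-\gamma-\gamma/(4d))\int\|u\|^2\ge0$, and multiplication by $\chi_j$ on both sides preserves positivity. Testing (\ref{spdc}) on short pulses gives $\alpha_\infty\ge\gamma$, so $b_j$ also satisfies Condition \ref{cond}. Its instantaneous part has range zero.

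It remains to check the commutation hypothesis of Lemma \ref{dyadic}, which we do with $\lambda=2^N/t_0\geq4\nu c$. The set $S_{j,n(t)}$ is at distance at least $2ct$ from $W^j_{n(t)}$. Hence $\rho_j(t)$ maps $E_0(Q)H_0$ into itself for every $Q\in\mathcal D^j_{n(t)}$. These subspaces form an orthogonal decomposition of $H_0$, so $\rho_j(t)$ commutes with $E_0(Q)$ for all cubes of level $n\ge n(t)$. In the same way, $\chi_j$ vanishes within distance $2^N/(4\nu)>ct_1$ of $W_N^j$, so $\chi_j\alpha'(t)\chi_j$ commutes with $E_0(Q)$ for all cubes of level $n\ge N$. Now suppose that $2^n\ge\lambda t$. Then $n\ge n(t)$, and either $n\ge N$, or $t<t_0$ and $\alpha'(t)=0$. This verifies the hypothesis.

Each $b_j$ therefore has a $2\sqrt d\,\lambda$-local extension. Take the direct sum of their spaces, generators and localizations, with $Ju=\bigoplus_jJ^{(j)}u$. The forms (\ref{form}) add, so this is an extension of $a$. Its speed $2\sqrt d\,2^N/t_0$ is bounded by (\ref{speed}).
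\end{proof}

\appendix

\section{Appendix: Bernstein's inequality for operators of finite range}

We use two classical facts \cite[Chapters 6 and 11]{Boas}. If an entire function $F$ of exponential type at most $\tau$ satisfies $|F|\le C$ on $\R$, then $|F(s)|\le Ce^{\tau|\im s|}$ on $\C$, and $|F^{(n)}|\le C\tau^n$ on $\R$. The following consequence is well known.

\begin{lemma}\label{bern}
Let $L$ have range at most $r$, and let $\varphi:M\to\R$ have Lipschitz constant $\ell$. Put $Z=\int\varphi\,dE$ and $Z'=\int\varphi\,dE'$. Then $L(s)=e^{-\ii sZ'}Le^{\ii sZ}$ is smooth in norm, its derivatives have range at most $r$, and
\[
\|L^{(n)}(s)\|\le(\ell r)^n\|L\|,\qquad s\in\R.
\]
In particular, $\|Z'L-LZ\|\le\ell r\|L\|$ for bounded $\varphi$.
\end{lemma}

\begin{proof}
For unit vectors $v,v'$ supported in bounded sets, $F(s)=(v',L(s)v)$ extends to an entire function, bounded by $\|L\|$ on $\R$. Cut the two supports into finitely many Borel pieces of diameter at most $\varepsilon$. Only pairs of pieces at distance at most $r$ contribute to $F$, and each contributes $O(e^{\ell(r+2\varepsilon)|\im s|})$. So $F$ has type at most $\ell r$, and the two facts above apply with $C=\|L\|$. Such vectors are dense in the unit spheres. Hence $L(s)$ extends to an entire operator function, with the stated bounds on its derivatives. Each $L(s)$ with real $s$ has range at most $r$, and so do limits of difference quotients.
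\end{proof}

\end{document}
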